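\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\fo}[1]{\langle #1\rangle}
\newcommand{\epr}{\hfill$\diamondsuit$\smallskip}
\newcommand{\pr}{\textit{Proof}. }
\title{Graded polynomial identities for the Jordan algebra of an arbitrary symmetric bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite or infinite field of characteristic different from 2, and let $J$ be the Jordan algebra of a symmetric bilinear form, degenerate or not, on a $K$-space of any dimension. We give a basis of the graded polynomial identities of $J$ for every grading by every group. The basis is finite whenever the group is. Over infinite fields we use generic elements and invariant theory, and over finite fields we determine the subdirectly irreducible algebras. For the nonscalar $\mathbb{Z}_2$-grading on the symmetric matrices of order two it follows that two of the five families of identities of Koshlukov and Silva suffice. We also prove the Specht property for all gradings on $J$ by finite groups when $K$ is finite or of characteristic 0.
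\end{abstract}

\section*{Introduction}
The algebras $B_n$ and $B$ of a nondegenerate symmetric bilinear form, on a space of dimension $n$ and of infinite dimension respectively, are among the few simple Jordan algebras whose identities are understood. Iltyakov \cite{ilt} treated $B_n$ in characteristic 0. Vasilovsky \cite{vas} found finite bases of the identities of $B_n$ and $B$ over infinite fields, and their subvarieties were studied by Koshlukov \cite{pk}. Isaev \cite{isaev} considered finite fields. We refer to \cite[Section 4]{dr} for a survey.

The group gradings on these algebras are known \cite{bs}, but the graded identities have been described in particular cases only. Vasilovsky \cite{vassuper} dealt with the Jordan superalgebra of a bilinear form. Over an infinite field, Koshlukov and Silva \cite{ks} gave bases for the scalar $\mathbb{Z}_2$-grading on $B_n$ and $B$, and for the nonscalar $\mathbb{Z}_2$-grading on $B_2$, the algebra of the symmetric $2\times 2$ matrices. Diniz and Souza \cite{ds} proved the Specht property for the scalar grading on $B_n$ in characteristic 0.

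Degenerate forms were studied by Martino \cite{mar}, and by Fideles and Martino \cite{fm}, who considered the ordinary identities and one $\mathbb{Z}_2$-grading. The Jordan algebra $UJ_2$ of the upper triangular $2\times 2$ matrices comes from a form of rank one on a plane. Its graded identities were found in \cite{km} in characteristic 0 and, for the $\mathbb{Z}_2$-gradings, in \cite{gs} over finite and infinite fields. Its Specht property in characteristic 0 was proved in \cite{cms}.

In this paper we solve the basis problem for every form, every dimension, every grading and every field of characteristic different from 2. The answer is Theorem~\ref{maininf} for infinite fields and Theorem~\ref{mainfin} for finite fields. The former contains the descriptions of graded identities in \cite{ks}, and shortens the basis for the nonscalar grading (Corollary~\ref{j2}). In Theorem~\ref{specht} we deduce the Specht property for finite groups, over finite fields and in characteristic 0.

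We claim no novelty for the trivial grading on $B_n$ and $B$. Nevertheless Section~2 includes a proof that the identities of $B$ follow from the multilinear ones of degree at most 9. We need the structure found there, and it makes our argument uniform in the characteristic. Realizing scalar products by Jordan operators is an idea from \cite{ilt, vas}, and our use of invariant theory follows \cite{vas, ks}. The identities (\ref{f2}) below are modelled on those of Mal'tsev and Kuz'min \cite{mk} for $M_2(\mathbb{F}_q)$.

\section{Preliminaries}
We fix a field $K$ with $\ch K\ne 2$ and a group $G$ with neutral element $e$. All algebras are unitary. We write $(a,b,c)=(ab)c-a(bc)$, and $(a,b,c,u,v)=((a,b,c),u,v)$, and so on. An element $c$ of a commutative algebra is \textsl{central} if $(c,a,b)=0$ for all $a$, $b$. Then every associator containing $c$ vanishes. Jordan algebras satisfy
\begin{equation}\label{jordan}
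((ab)x)c+((bc)x)a+((ca)x)b=(ab)(xc)+(bc)(xa)+(ca)(xb).
\end{equation}

Let $V$ be a space with a symmetric bilinear form. Then $J=J(V)=K\oplus V$ is the Jordan algebra in which $uv=\fo{u,v}$ for $u$, $v\in V$. We write $a=t(a)+\bar a$ with $t(a)\in K$, $\bar a\in V$, and put $\fo{a,b}=\fo{\bar a,\bar b}$. Then
\begin{equation}\label{basic}
\overline{ab}=t(a)\bar b+t(b)\bar a,\qquad (a,b,c)=\fo{a,b}\bar c-\fo{b,c}\bar a .
\end{equation}
The following description of the gradings is known \cite{bs, mar}.

\begin{proposition}
The $G$-gradings on $J$ are given by the decompositions $V=\oplus V_g$ with $\fo{V_g,V_{g'}}=0$ for $gg'\ne e$. Here $J_e=K\oplus V_e$, and $J_g=V_g$ for $g\ne e$.
\end{proposition}

\pr
Let $a\in J_g$, $g\ne e$. Comparing the components of degree $g$ in $a^2=2t(a)a+\fo{a,a}-t(a)^2$ gives $t(a)=0$. As $1\in J_e$, the subspace $V$ is graded, and $\fo{V_g,V_{g'}}\subseteq K\cap J_{gg'}$. The converse is clear.
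\epr

Fix such a grading. Put $\Rad_g=V_g\cap V^\perp$ and $r_g=\dim V_g/\Rad_g$. Thus $r_g=r_{g^{-1}}\in\{0,1,\ldots,\infty\}$.

Let $X=\cup X_g$, where $X_g$ is a countable set of variables of degree $g$, and let $Y=X_e$. The $G$-degree is denoted by $|x|$. The letter $y$ always denotes a variable of degree $e$, the letter $z$ one of any degree different from $e$, and $x$ any variable. Let $F$ be the free $G$-graded Jordan algebra on $X$, and $T_G(J)\subseteq F$ the ideal of the graded identities of $J$. A \textsl{basis} of $T_G(J)$ is a set generating it as a graded T-ideal.

We need three kinds of polynomials. The first is
\[
h(x_1,x_2,x_3,x_4)=(x_1x_2,x_3,x_4)-x_1(x_2,x_3,x_4)-x_2(x_1,x_3,x_4).
\]
By (\ref{basic}) its value in $J$ is $2\fo{x_1,x_2}\fo{x_3,x_4}-\fo{x_1,x_3}\fo{x_2,x_4}-\fo{x_1,x_4}\fo{x_2,x_3}$. Next take $|x_i|=g$, $|x_i'|=g^{-1}$, and let $\sigma$ run over the permutations of $0,\ldots,n$. Put $f_0^g=x_0$ and
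\[
f_n^g=(-2)^{-n}\sum(-1)^\sigma(x_{\sigma(0)},x_1',x_{\sigma(1)},\ldots,x_n',x_{\sigma(n)}).
\]
Finally put $d_n^g=f_n^gx_0'$ if $g\ne e$, and for $n\ge 2$ put
\[
d_n^e=-(-2)^{-n}\sum(-1)^\sigma(x_{\sigma(0)},x_1',\ldots,x_{n-1}',x_{\sigma(n-1)})\,(x_n',x_{\sigma(n)},x_0').
\]
In these alternating sums the two terms of each associator in (\ref{basic}) contribute equally. Hence the values of $f_n^g$ and $d_n^g$ in $J$ are
\begin{gather*}
\hat f_n^g=\sum(-1)^\sigma\bar x_{\sigma(0)}\fo{x_{\sigma(1)},x_1'}\cdots\fo{x_{\sigma(n)},x_n'},\\
\hat d_n^g=\fo{\hat f_n^g,x_0'}=\det(\fo{x_i,x_j'})_{0\le i,j\le n},
\end{gather*}
except that $\hat f_0^e$ is only the vector part of $f_0^e$. We use the notation $\hat d_n^e$ for $n=0$, 1 as well. If $r=r_g<\infty$ then $\hat d_r^g$ vanishes on $J$, and so $\hat f_r^g$ takes its values in $\Rad_g$.

Now we introduce generic elements. Let $R$ be the polynomial ring in the symbols $\fo{x,x'}=\fo{x',x}$, where $x$, $x'\in X$ and $|x||x'|=e$. For the remaining pairs put $\fo{x,x'}=0$. Let $M$ be the free $R$-module on the symbols $\bar x$, $x\in X$. Adjoin commuting variables $t_y$, $y\in Y$, and put $C=R[t]$, $\mathcal{T}=(R\oplus M)[t]$. Then $\mathcal{T}$ is the graded Jordan algebra of a form over $C$. Define a homomorphism
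\[
\varphi\colon F\to\mathcal{T},\qquad \varphi(y)=t_y+\bar y,\quad \varphi(z)=\bar z .
\]
It preserves the multidegree, and every graded evaluation in $J$ factors through it. We call $f$ \textsl{proper} if $\varphi(f)\in R\oplus M$.

\begin{theorem}[\cite{dcp}, Sections 3 and 5]\label{dcp}
Let $K$ be infinite. If $v_i$ and $v_j'$ range over two $r$-dimensional spaces in duality, the ideal of relations among the functions $\fo{v_i,v_j'}$ is generated by the minors of order $r+1$ of their matrix. The same holds for the entries of the symmetric matrix $(\fo{v_i,v_j})$ when the $v_i$ range over an $r$-dimensional space with a nondegenerate symmetric form.
\end{theorem}

Let $\mathcal{N}$ be the $R$-submodule of $R\oplus M$ generated, for all $g$ with $r=r_g<\infty$, by
\[
\hat d_r^g,\qquad \hat d_r^g\,\bar x,\qquad\mbox{and also } \hat f_r^g \mbox{ if } \Rad_g=0.
\]
Here any variables of the appropriate degrees may be inserted, with repetitions allowed.

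\begin{proposition}\label{kernel}
Let $K$ be infinite. Then $\mathcal{N}[t]$ is the ideal of all elements of $\mathcal{T}$ that vanish on $J$. In particular $T_G(J)=\varphi^{-1}(\mathcal{N}[t])$.
\end{proposition}

\pr
The elements of $\mathcal{N}$ vanish on $J$. The values of the $t_y$ are arbitrary and independent of the vector parts, so for the converse we need only consider $R\oplus M$. The ring $R$ is a tensor product over the sets $\{g,g^{-1}\}$, and its factors are evaluated independently. By Theorem~\ref{dcp} the ideal $I$ of its vanishing elements is generated by the $\hat d^g_{r_g}$.

Suppose that $m=\sum_{x\in X_g}c_x\bar x$ vanishes, where $c_x\in R$. If $\Rad_g\ne0$, adding a nonzero vector of $\Rad_g$ to the value of $x$ shows that $c_x\in I$. If $\Rad_g=0$, take a new variable $x'$ of degree $g^{-1}$. Then $\fo{m,x'}\in I$ is linear in $x'$. So it is a combination of multiples of minors, in each of which $x'$ occurs once, inside or outside the minor. Thus $\fo{m,x'}=\fo{m',x'}$ with $m'\in\mathcal{N}$ not involving $x'$, and $m=m'$.
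\epr

If $\psi(a,b)$ is a skew-symmetric bilinear function of $\bar a$, $\bar b$, then (\ref{basic}) gives
\begin{equation}\label{skew}
2\fo{u,v}\psi(a,b)=\psi((v,u,a),b)-\psi((a,u,b),v)+\psi((b,u,v),a).
\end{equation}
Applying this repeatedly with new variables $u$, $v$, and then identifying variables, we obtain the following lemma.

\begin{lemma}\label{multiples}
Let $f$ be a proper multilinear polynomial in the variables $Y$, such that $\varphi(f)$ is skew-symmetric in two of them. If $c$ is a product of symbols $\fo{y,y'}$, then $c\,\varphi(f)$ is the image of a consequence of $f$.
\end{lemma}

\section{The neutral component}
In this section $K$ is infinite and only the variables $Y$ occur. Let $\Sigma$ be a finite set spanning the multilinear identities of $B$ in $y_1,\ldots,y_n$, for all $n\le 9$. By Proposition~\ref{kernel} these are the multilinear solutions of $\varphi(f)=0$, so $\Sigma$ is obtained from a finite linear system over the prime field.

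Let $L$ be the free Jordan algebra on $Y$ modulo the T-ideal generated by $\Sigma$. Then $\varphi$ is defined on $L$, and we have the following rule.
\begin{itemize}
\item[$(\dagger)$] A multilinear equality of degree at most 9 which becomes true under $\varphi$ holds for arbitrary elements of $L$.
\end{itemize}
Let $W\subseteq L$ be the span of the iterated associators of variables, of degree at least 3 and with any bracketing. Let $H$ be the span of the values of $h$ on variables, and put $P=K+H+W+WW$. The elements of $P$ are proper. We first show that $\varphi$ is injective on $P$.

Put $D_{a,b}c=(a,c,b)$, and let $\mathcal{D}$ be the span of the operators $D_{a,b}$, $a$, $b\in L$. For a linear map $D\colon L\to L$ define
\begin{align*}
\alpha(D;c,d,u)&=\tfrac12\bigl((d,Dc,u)+(u,Dd,c)-(c,Du,d)\bigr),\\
\beta(D;c,d,u,v)&=\tfrac12\bigl((Dc)(u,v,d)+(Dd)(c,v,u)-(Du)(d,v,c)\bigr),\\
(\theta_{u,v}D)c&=\alpha(D;c,u,v)-(Dc,u,v).
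\end{align*}
In the algebra of a form, suppose that $D1=0$ and that $D$ is a skew-adjoint operator on the vectors, as $D_{a,b}$ is. By (\ref{basic}) the three expressions then equal
\begin{equation}\label{values}
\fo{Dc,d}\bar u,\qquad \fo{Dc,d}\fo{u,v},\qquad \fo{u,v}Dc .
\end{equation}
By (\ref{skew}) and $(\dagger)$ in degree 5 we have $\theta_{u,v}\mathcal{D}\subseteq\mathcal{D}$. By $(\dagger)$ in degrees 5 and 7, the operators $\theta_{u,v}$ on $\mathcal{D}$ are symmetric in $u$, $v$ and commute with each other.

For a list $\pi$ of pairs $(u_i,v_i)$, possibly empty, put $\theta_\pi=\prod\theta_{u_i,v_i}$. Take an extra letter $*$ and define the \textsl{brackets}
\begin{align*}
[a,b|c,*]_\pi&=(\theta_\pi D_{a,b})c,\\
[a,b|c,d]_{\pi,(u,*)}&=\alpha(\theta_\pi D_{a,b};c,d,u),\\
[a,b|c,d]_{\pi,(u,v)}&=\beta(\theta_\pi D_{a,b};c,d,u,v).
\end{align*}
The pairs in the subscript are called \textsl{passive}. Put $\fo{u,*}=\bar u$. In all three cases the image of a bracket under $\varphi$ is then $\fo{a,c}\fo{b,d}-\fo{b,c}\fo{a,d}$, multiplied by the $\fo{u,v}$ over all passive pairs.

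\begin{lemma}\label{brackets}
\begin{itemize}
\item[(a)] A bracket is skew-symmetric in $a$, $b$, and in $c$, $d$ if $d\ne *$. It depends neither on the order of the passive pairs nor on the order within them.
\item[(b)] Let $\rho(x)$ be a bracket regarded as a function of one entry other than $*$. Let a subscript denote the addition of passive pairs. Then $\rho((u,v,w))=\rho_{(u,v)}(w)-\rho_{(v,w)}(u)$.
\item[(c)] Let $\rho$ be a multilinear combination of brackets of variables. Suppose that $\rho_\pi$ is skew-symmetric in two fixed variables $a$, $b$ of $\rho$, for every list $\pi$ of pairs of new variables. If $\rho=0$ in $L$, then $\rho_\pi=0$ for every $\pi$.
\end{itemize}
\end{lemma}

\pr
An equality which is linear in $D$ holds for all $D\in\mathcal{D}$ once it holds for the $D_{a,b}$, and there we may use $(\dagger)$ and (\ref{values}). In this way we see that $\alpha$ and $\beta$ are skew in $c$, $d$, that $\beta$ is symmetric in $u$, $v$, and that $\beta(\theta_{u',v'}D;c,d,u,v)=\beta(\theta_{u,v}D;c,d,u',v')$. This proves (a). Similarly we get
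\[
D_{(u,v,w),b}=\theta_{u,v}D_{w,b}-\theta_{v,w}D_{u,b},\qquad
\Lambda(D;(u,v,w))=\Lambda(\theta_{u,v}D;w)-\Lambda(\theta_{v,w}D;u).
\]
Here $\Lambda(D;x)$ is $Dx$, or $(\theta_{x,d}D)c$, or one of $\alpha$, $\beta$ with $x$ in any position. The degrees involved are at most 8. This proves (b).

By (b) and skew-symmetry, the computation giving (\ref{skew}) also gives
\[
2\rho_{\pi,(u,v)}(a,b)=\rho_\pi((v,u,a),b)-\rho_\pi((a,u,b),v)+\rho_\pi((b,u,v),a).
\]
Since $L$ is relatively free, (c) follows by induction on the length of $\pi$.
\epr

The multilinear monomials of $R\oplus M$ in $y_1,\ldots,y_n$ correspond to the perfect matchings of these letters, with $*$ added when $n$ is odd. Let $\Gamma$ be the graph on these matchings in which two of them are adjacent if they differ in exactly two pairs. A \textsl{triangle} is formed by the three matchings that agree outside four given letters. A \textsl{square} is a closed walk $m$, $sm$, $ss'm$, $s'm$, $m$, where $s$ and $s'$ are disjoint transpositions fixing $*$. Steps that do not move are ignored.

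\begin{lemma}\label{graph}
The graph $\Gamma$ is connected. Let $\omega(m,m')=-\omega(m',m)$ be a function on its edges, with values in a vector space, whose sums along triangles and squares are zero. Then $\omega(m,m')=\Phi(m)-\Phi(m')$ for some function $\Phi$ on the vertices.
\end{lemma}

\pr
We induct on the number of letters. Let $o$ be $*$ if this letter is present, and any letter otherwise. The matchings containing $\{o,i\}$ form a copy $\Gamma_i$ of a smaller graph. By induction it is connected and carries a suitable function $\Phi_i$. The edges from $\Gamma_i$ to $\Gamma_j$ join $m$ to $(ij)m$, so $\Gamma$ is connected. For $m\in\Gamma_i$ put
\[
\delta_{ij}(m)=\omega(m,(ij)m)-\Phi_i(m)+\Phi_j((ij)m).
\]
An edge of $\Gamma_i$ is realized by either of two disjoint transpositions, and one of them fixes $o$, $i$, $j$. So the squares show that $\delta_{ij}$ is constant. The triangles on $o$, $i$, $j$, $k$ give $\delta_{ij}+\delta_{jk}+\delta_{ki}=0$. Hence $\delta_{ij}=c_i-c_j$ for some $c_i$, and we take $\Phi=\Phi_i+c_i$ on $\Gamma_i$.
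\epr

Call a multilinear element of $R\oplus M$ \textsl{balanced} if the sum of its coefficients is zero. Equivalently, it vanishes when all $\bar y$ are replaced by the same vector of norm 1. All associators and all values of $h$ vanish under this substitution. Since $\Gamma$ is connected, the images of the brackets span the balanced elements in every degree $n\ge5$. Brackets of variables lie in $W$ or in $WW$. Hence $(\dagger)$ yields a second rule.
\begin{itemize}
\item[$(\ddagger)$] A proper multilinear element of $L$ of degree $n$, $5\le n\le 9$, with balanced image is a combination of brackets. It lies in $W$ for odd $n$, and in $WW$ for even $n$.
\end{itemize}

\begin{proposition}\label{Pinj}
The map $\varphi$ is injective on $P$.
\end{proposition}

\pr
The element $(y_1,y_2,y_3)$ is a bracket, and $(y_1,y_2,y_3)(y_4,y_5,y_6)$ is a combination of brackets by $(\ddagger)$. Substituting associators for variables repeatedly, we see from Lemma~\ref{brackets}(b) that the brackets of variables span $W+WW$.

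Let $n=3$ or $n\ge5$. Suppose that $m$ consists of $\{a,c\}$, $\{b,d\}$ and the pairs $\pi$, while $m'$ consists of $\{b,c\}$, $\{a,d\}$ and $\pi$. Put $\omega(m,m')=[a,b|c,d]_\pi$, so that $\varphi(\omega(m,m'))=m-m'$. If $*$ is among the four letters, we use the unique notation with $d=*$. Otherwise, in view of Lemma~\ref{brackets}(a), $\omega$ is well defined provided that $[a,b|c,d]_\pi-[c,d|a,b]_\pi=0$. This difference is skew in $a$, $b$. It vanishes by $(\dagger)$ when $\pi$ is a single pair, and hence always by Lemma~\ref{brackets}(c). Clearly $\omega(m',m)=-\omega(m,m')$, and $\omega$ commutes with the permutations of the variables.

The sum of $\omega$ along a triangle is skew in any two of its four letters other than $*$, since transposing them reverses the triangle. For the same reason the sum along a square is skew in the letters of $s$. Both sums are killed by $\varphi$. At most four pairs of $m$ change along the walk. So each sum is obtained by adding passive pairs to a sum of the same kind of degree at most 9; in the latter we keep the pair containing $*$ if $n$ is odd, and at least three pairs if $n$ is even. By $(\dagger)$ and Lemma~\ref{brackets}(c) the sums vanish. Lemma~\ref{graph} provides a function $\Phi$, whose linear extension is a left inverse of $\varphi$ on the multilinear part of $W+WW$.

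Any other multihomogeneous component of $W+WW$ is the image of a multilinear one under an identification $\kappa$ of variables. Let $s$ transpose two identified variables. Then $\Phi(m)-\Phi(sm)=\omega(m,sm)$ is skew in them, so $\kappa\Phi(m)=\kappa\Phi(sm)$. Two matchings that give the same monomial under $\kappa$ differ by a product of such transpositions. Therefore $\kappa m\mapsto\kappa\Phi(m)$ is well defined, and it is a left inverse of $\varphi$ on this component.

The component of degree 4 of $P$ is $H$. If every variable occurs at most twice, we linearize and use $(\dagger)$. If a variable occurs at least three times, the corresponding values of $h$ are zero. Indeed $h(y,y,y',y)=0$ by the Jordan identity, and $h(a,b,c,d)=h(a,b,d,c)=h(c,d,a,b)$ in $L$ by $(\dagger)$.
\epr

For $\mu=(i_1\le\cdots\le i_k)$ write $y^\mu\cdot p=y_{i_1}(y_{i_2}(\ldots(y_{i_k}p)))$ and $t^\mu=t_{y_{i_1}}\cdots t_{y_{i_k}}$.

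\begin{lemma}\label{pbw}
The elements $y^\mu\cdot p$, $p\in P$, span $L$.
\end{lemma}

\pr
By $(\dagger)$ in degrees 6 and 8 the elements of $H+WW$ are central. The spaces $W$ and $WW$ are stable under substituting elements of $Y\cup W$ for variables. So $(\ddagger)$ in degrees 6 to 9 shows that $h(a,b,c,d)\in WW$ when the arguments lie in $Y\cup W$ and one of them lies in $W$, and that
\[
HW\subseteq W,\qquad HH\subseteq WW,\qquad (WW)W\subseteq W.
\]
By centrality it follows that $P$ is a subalgebra. Associators and $h$ vanish when an argument is central. Hence $L_1=KY+P$ is closed under both operations. Furthermore
\begin{align*}
(ab,c,d)&=a(b,c,d)+b(a,c,d)+h(a,b,c,d),\\
(c,ab,d)&=a(c,b,d)+b(c,a,d),\\
h(ab,c,d,u)&=a\,h(b,c,d,u)+b\,h(a,c,d,u)+w(a,b,c,d,u),
\end{align*}
where $w$ is a multilinear element of $W$. The second equality follows from $(\dagger)$. The third follows from $(\ddagger)$, since the required value of $w$ is $-\bar a\,h(b,c,d,u)-\bar b\,h(a,c,d,u)$. The symmetries of the associator and of $h$ give such formulas in all positions.

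Let $L_k$ be the span of the products of $k$ elements of $L_1$. We claim that if $a_i\in L_{k_i+1}$, then $(a_1,a_2,a_3)$ and $h(a_1,a_2,a_3,a_4)$ lie in $L_{1+\sum k_i}$. This has been shown for $\sum k_i=0$. Otherwise we may assume that some $a_i$ is a product. The displayed formulas then reduce the claim to associators and values of $h$ with smaller $\sum k_i$, and it follows by induction.

In particular $(L_i,L_j,L_l)\subseteq L_{i+j+l-2}$. So, modulo $L_{k-1}$, a product of $k$ elements of $Y\cup P$ may be reordered and rebracketed at will. Induction on $k$ finishes the proof.
\epr

\begin{proposition}\label{neutral}
Let $f=\sum y^\mu\cdot p_\mu$ with $p_\mu\in P$. If $\varphi(f)\in\mathcal{N}[t]$, then all $\varphi(p_\mu)$ lie in $\mathcal{N}$. Moreover $\varphi$ is injective on $L$, and $P$ is the set of all proper elements of $L$.
\end{proposition}

\pr
We have $\varphi(y^\mu\cdot p)=t^\mu\varphi(p)$ plus terms of lower degree in $t$. So for $\mu$ of maximal length, $\varphi(p_\mu)$ is the coefficient of $t^\mu$ in $\varphi(f)$. As $\mathcal{N}[t]$ is an ideal, we obtain the first claim by subtracting $y^\mu\cdot p_\mu$ and repeating. The other two claims follow from the same observation, Proposition~\ref{Pinj} and Lemma~\ref{pbw}.
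\epr

\section{The case of an infinite field}
Let $K$ be infinite. We consider the following polynomials.
\begin{itemize}
\item[(I)] The set $\Sigma$, in the variables $Y$.
\item[(II)] The products $z_1z_2$ with $|z_1||z_2|\ne e$, and the associators
\[
(y_1,z,y_2),\qquad (z_1,y,z_2),\qquad (z_1z_2,x_1,x_2).
\]
\item[(III)] For every $g\ne e$ with $r=r_g<\infty$: the polynomial $f_r^g$ if $\Rad_g=0$, and $d_r^g$ if $\Rad_g\ne0$.
\item[(IV)] If $r=r_e<\infty$: the associator $(y,f_r^e,x)$, together with $d_r^e$ if $r\ge2$, and with $h(y_1,y_2,y_3,y_4)$ and $(y_1,y_2,y_3)(y_4,y_5,y_6)$ if $r=1$.
\item[(V)] If $r=r_e<\infty$ and $\Rad_e=0$: the polynomial $f_r^e$ if $r\ge1$, and $(y,x_1,x_2)$ if $r=0$.
\end{itemize}
By the formulas of Section~1, all of them are graded identities of $J$, and (I), (II) lie in $\ker\varphi$.

Let $\widetilde L$ be the quotient of $F$ by the consequences of (I) and (II). By Proposition~\ref{neutral}, its subalgebra generated by $Y$ may be identified with $L$. Put $N=\oplus_{g\ne e}\widetilde L_g$, and for $a\in\widetilde L_e$ let $\tau(a)$ be the multiplication by $a$ on $N$. By (II) the operators $\tau(a)$ commute. Moreover, for $u$, $u'\in N$, we have $(au)u'=u(au')$, and $uu'$ is central of degree $e$. We make $N$ a $C$-module by
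\[
t_y\mapsto\tau(y),\qquad \fo{y,y'}\mapsto\tau(yy')-\tau(y)\tau(y'),\qquad \fo{z,z'}\mapsto\tau(zz').
\]
Then $\varphi(cu)=c\,\varphi(u)$ and $(cu)u'=u(cu')$ for all $c\in C$.

\begin{lemma}\label{mixed}
Let $a$, $b$, $d\in\widetilde L_e$, let $u$, $u'\in N$, and let $c\in C$. Then
\begin{itemize}
\item[(a)] $\tau((ab)d)=\tau(ab)\tau(d)+\tau(ad)\tau(b)+\tau(bd)\tau(a)-2\tau(a)\tau(b)\tau(d)$;
\item[(b)] $(uu')(ab)=((ab)u)u'+((bu)u')a+((au)u')b-2(a(bu))u'$;
\item[(c)] $\tau((cu)u')=c\,\tau(uu')$.
\end{itemize}
\end{lemma}

\pr
For (a) and (b), replace the letters $a$, $b$, $c$, $x$ of (\ref{jordan}) by $a$, $b$, $u$, $d$ and by $a$, $b$, $u'$, $u$, respectively. For (c) take $u_1$, $u_2$, $u_3\in N$, and put $\varepsilon_k=((au_i)u_j)u_k-(u_iu_j)(au_k)$ where $\{i,j,k\}=\{1,2,3\}$. This is symmetric in $i$, $j$. Identity (\ref{jordan}) for $u_1$, $u_2$, $a$, $u_3$ reads $\varepsilon_1+\varepsilon_2=0$. Likewise $\varepsilon_1+\varepsilon_3=\varepsilon_2+\varepsilon_3=0$, so all $\varepsilon_k$ vanish. Thus $\tau((au)u')=\tau(a)\tau(uu')$, and (c) follows by iteration.
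\epr

\begin{proposition}\label{generic}
The map $\varphi$ is injective on $\widetilde L$. Its image is the direct sum of $\varphi(L)$ and the span of all monomials of $\mathcal{T}$ that involve some variable $z$.
\end{proposition}

\pr
Let $N_0$ be the $C$-submodule of $N$ generated by the variables $z$, and let $Z=N_0N_0$. The elements of $Z$ are central. Lemma~\ref{mixed}(a) and induction on the degree give $LN_0\subseteq N_0$. Part (c) gives $ZN_0\subseteq N_0$, whence $ZZ\subseteq Z$. Part (b) and induction give $ZL=Z+ZY$. Therefore $L+N_0+Z+ZY$ is a subalgebra, and so it equals $\widetilde L$. Thus $\widetilde L$ is spanned by $L$ and the elements
\[
cz,\qquad (cz)z',\qquad ((cz)z')y,
\]
where $c$ is a monomial of $C$ and $|z||z'|=e$.

We claim that $(cz)z'$ depends only on the monomial $c\fo{z,z'}$. It is symmetric in $z$, $z'$. Also, Lemma~\ref{mixed}(c) and centrality give
\[
(c\fo{z_3,z_4}z_1)z_2=(((cz_3)z_4)z_1)z_2=((cz_3)z_4)(z_1z_2)=(c\fo{z_1,z_2}z_3)z_4 .
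\]
This proves the claim. The images of our spanning elements are $c\bar z$, $c\fo{z,z'}$ and $c\fo{z,z'}(t_y+\bar y)$. Once repetitions are removed, they form a basis of the span of the monomials involving some $z$. It remains to apply Proposition~\ref{neutral}.
\epr

\begin{theorem}\label{maininf}
Let $K$ be an infinite field, $\ch K\ne2$. For every symmetric bilinear form on a $K$-space $V$, and for every $G$-grading on $J=J(V)$, the polynomials {\rm (I)} to {\rm (V)} form a basis of $T_G(J)$.
\end{theorem}

\pr
Let $Q\subseteq\widetilde L$ be the graded T-ideal generated by (III), (IV), (V). By Propositions~\ref{kernel}, \ref{neutral} and \ref{generic}, it suffices to prove the two claims below.

\medskip
\textit{Claim} 1. If $p\in P$ is multihomogeneous and $\varphi(p)\in\mathcal{N}$, then $p\in Q$.

Only the generators of $\mathcal{N}$ in the variables $Y$ matter here, and $p$ is not a nonzero constant. Put $r=r_e$. If $r=\infty$, then $p=0$. If $r=0$, then $Q$ contains $(y_1,y_2,y_3)$, and hence all of $H+W+WW$.

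Let $1\le r<\infty$. If $\deg p$ is even, then $\varphi(p)$ is a combination of multiples of the $\hat d_r^e$. For $r\ge2$ we apply Lemma~\ref{multiples} to $d_r^e$. For $r=1$ we have $H+WW\subseteq Q$ by (IV).

If $\deg p$ is odd, then $\varphi(p)$ is a combination of multiples of the $\hat d_r^e\bar y$ and, when $\Rad_e=0$, of the $\hat f_r^e$. Regard $f_r^e$ as a linear function $D$ of $x_1'$. Then $\fo{Dx_1',x_0'}=\hat d_r^e$ is skew in $x_0'$, $x_1'$. By (\ref{values}), $\hat d_r^e\bar y$ is the image of $\alpha(D;x_1',x_0',y)$, which is a consequence of $(y,f_r^e,x)$. We apply Lemma~\ref{multiples} to this polynomial and, when $\Rad_e=0$, to $f_r^e$.

\medskip
\textit{Claim} 2. If a monomial multiple, over $C$, of a generator of $\mathcal{N}$ involves some $z$, then it lies in $\varphi(Q)$.

Let $c\in C$. First take $g\ne e$ and $r=r_g$. If $\Rad_g=0$, then $cf_r^g\in Q$ has image $c\hat f_r^g$. In either case $d_r^g\in Q$, so $\zeta=f_r^g(cx_0')$ lies in $Q$. We have
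\[
c\hat d_r^g=\varphi(\zeta),\qquad c\hat d_r^g\bar z=\varphi(\zeta z),\qquad c\hat d_r^g\bar y=\varphi(\zeta y)-(ct_y)\hat d_r^g ,
\]
and all three lie in $\varphi(Q)$.

Now take $g=e$ and $r=r_e$. The element $u=(x_0',f_r^e,cz)\in Q$ has image $c\hat d_r^e\bar z$. Then $uz'$ has image $c\fo{z,z'}\hat d_r^e$, and we obtain $c\fo{z,z'}\hat d_r^e\bar y$ as above. Finally, if $\Rad_e=0$, then $(f_r^e,cz,z')\in Q$ has image $-c\fo{z,z'}\hat f_r^e$. These are all the cases.
\epr

\begin{remark}
If $\ch K\ne 2,3,5,7$, then by Vasilovsky's theorem \cite{vas} the identities of $B$ follow from
\[
(h(y_1,y_1,y_2,y_2),y_3,y_4),\qquad \sum_{\sigma\in S_3}(-1)^\sigma(y_{\sigma(1)},(y_{\sigma(2)},y,y_{\sigma(3)}),y).
\]
So these two polynomials may replace $\Sigma$. In every characteristic, $\Sigma$ follows from $(y_1,y_2,y_3)$, and therefore it may be omitted when $\dim V_e\le1$.
\end{remark}

For the scalar grading on $B_n$ we have $V_e=0$, and the basis reduces to $(y,x_1,x_2)$ and $f_n^g$, as in \cite{ks}. For the nonscalar grading on $B_2$ we get a smaller basis than the one given there.

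\begin{corollary}\label{j2}
Let $K$ be infinite. The graded identities of the symmetric $2\times2$ matrices with the nonscalar $\mathbb{Z}_2$-grading follow from the associators $(x_1,x_2,x_3)$ with $|x_1|=|x_3|$, and $(z_1z_2,x_1,x_2)$. Thus the identities {\rm (2), (3), (5)} of \cite{ks} are consequences of the identities {\rm (1)} and {\rm (4)} of that paper.
\end{corollary}

\pr
Both ranks equal 1, the form is nondegenerate, and $f_1^g=-(x_0,x_1',x_1)$. The stated identities are exactly (II), (III) and (V). The families (I) and (IV) follow from $(y_1,y_2,y_3)$.
\epr

\section{The case of a finite field}
Let $K=\mathbb{F}_q$ with $q$ odd. Put $s=(q-1)/2$ and $\nu(x)=x-x^{q^2}$. In the algebra of any form we have $a^q=t(a)+\fo{a,a}^s\bar a$. Hence $a-a^q$ is always a vector. Also $\nu(a)=\bar a$ if $\fo{a,a}=0$, and $\nu(a)=0$ otherwise.

Let $u$ and $v$ run over the polynomials $z$, $y-y^q$ and $(y_1,y_1,y_2)$, written in disjoint sets of variables. Their values are vectors, so $J$ satisfies
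\begin{gather}
(y-y^q)\nu(y),\qquad\qquad uv\quad\mbox{if } |u||v|\ne e, \label{f1}\\
(uv,x_1,x_2),\qquad (uv)^q-uv\quad\mbox{if } |u||v|=e. \label{f2}
\end{gather}
A nonzero graded algebra is \textsl{subdirectly irreducible} if the intersection of its nonzero graded ideals is nonzero. We use the standard properties of Peirce decompositions \cite[Chapter III]{jac}.

\begin{proposition}\label{si}
Let $A$ be a subdirectly irreducible graded Jordan algebra satisfying (\ref{f1}) and (\ref{f2}). Then $A=J(E)$ for a graded space $E$ with a symmetric form, and $\dim E^\perp\le1$.
\end{proposition}

\pr
The only central idempotents of degree $e$ are 0 and 1. An element $c$ with $c^q=c$ generates a direct sum of copies of $K$. So if such a $c$ is central and of degree $e$, it lies in $K$. Let $U$ be the span of the values in $A$ of the three kinds of polynomials $u$. It is a graded subspace containing all $A_g$, $g\ne e$, and $UU\subseteq K$ by (\ref{f1}) and (\ref{f2}).

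Suppose first that $A_e$ has no idempotents other than 0 and 1. Let $a\in A_e$. By (\ref{f1}) we have $\nu(a)^2=0$, so $a^q=a^{q^3}$. Thus $b=a^q+a^{q^2}$ satisfies $b^q=b$, and $b\in K$. Since $2a-b=2(a-a^q)+(a^q-a^{q^2})\in U$, we get $A=K+U$. If $1\notin U$, then $A=J(U)$. If $1\in U$, then $U\subseteq UU\subseteq K$ and $A=K=J(0)$.

Now let $\varepsilon\in A_e$ be an idempotent different from 0 and 1, with Peirce decomposition $A=A^1\oplus A^{1/2}\oplus A^0$. The summands are graded, and $A^{1/2}\ne0$ since $\varepsilon$ is not central. We have $A^{1/2}\subseteq U$, because $w=4(\varepsilon,\varepsilon,w)$ for $w\in A^{1/2}$. Put $S=\{a\in A^1\mid aA^{1/2}=0\}$. This is a graded ideal of $A$, since $(ab)w=a(bw)+b(aw)$ for $a$, $b\in A^1$ and $w\in A^{1/2}$.

We claim that $S=0$. If $A^{1/2}A^{1/2}=0$, then $A^{1/2}$ is a nonzero graded ideal meeting $S$ in zero, and the claim follows. Otherwise $w^2=\xi\in K\setminus\{0\}$ for some $w\in A^{1/2}$. For $a\in S$, identity (\ref{jordan}) applied to $a$, $\varepsilon$, $w$, $w$ gives $\xi a/2=\xi a$, and again $S=0$.

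Since $(A^1\cap U)A^{1/2}\subseteq K\cap A^{1/2}=0$, we get $A^1\cap U=0$. Hence $A^1\subseteq A_e$, and $a^q=a$ for all $a\in A^1$. If $A^1\ne K\varepsilon$, it follows that 1 is a sum of three nonzero orthogonal idempotents of $A_e$. The corresponding Peirce spaces $A^{ij}$, $i\ne j$, lie in $U$. For distinct $i$, $j$, $k$ we therefore have
\[
A^{ij}A^{ij}\subseteq K\cap(A^{ii}+A^{jj})=0,\qquad A^{ij}A^{jk}\subseteq K\cap A^{ik}=0.
\]
So $A^{12}$, $A^{13}$, $A^{23}$ are graded ideals, and at most one of them is nonzero. Then one of the three idempotents is central, a contradiction. Thus $A^1=K\varepsilon$, and likewise $A^0=K(1-\varepsilon)$. Therefore $A=J(E)$ with $E=K(2\varepsilon-1)\oplus A^{1/2}$.

In both cases $E^\perp$ is graded and each homogeneous line in it is a graded ideal. Hence $\dim E^\perp\le1$.
\epr

It remains to write down identities that force $E$ to embed in $V$. Let $g^2=e$ and $r=r_g<\infty$. Let $\delta$ be the discriminant of $V_g/\Rad_g$, with $\delta=1$ if $r=0$, and put $\eta=\delta^s=\pm1$. For variables $x_i$ of degree $g$ put $\gamma_k=\det(\fo{x_i,x_j})_{1\le i,j\le k}$ and $\gamma_0=1$. Let $w_k$ be $f_k^g$ with $x_i'=x_i$ for $1\le i\le k$. The vector $\bar w_k$ is orthogonal to $\bar x_1,\ldots,\bar x_k$, and it equals $\gamma_k\bar x_0$ when $\bar x_0$ is orthogonal to them. Consider
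\begin{gather}
\gamma_{r+1},\qquad \gamma_r(\gamma_r^s-\eta), \label{f3}\\
\nu(w_r),\qquad \nu(\gamma_{r-1}w_{r-1}),\qquad \nu\bigl(\gamma_{r-2}((-\gamma_{r-2})^s-\eta)\,w_{r-2}\bigr), \label{f4}
\end{gather}
where expressions with a negative index are omitted.

These are read as Jordan polynomials in the following way. If $g\ne e$ and $k\ge1$, or if $k\ge3$, then $\gamma_k$ is obtained from $d_{k-1}^g$ by identifying variables. If $g=e$, then $\gamma_2=h(x_1,x_1,x_2,x_2)/2$. This leaves $\gamma_1$ for $g=e$. Let $\lambda$ be the operator $x\mapsto(x_1,x_1,x)$. In the algebra of a form, $w_1=\lambda x_0$ and $\lambda^2=\gamma_1\lambda$. So for a polynomial $p$ we read $p(\gamma_1)w_1$ in (\ref{f4}) as $p(\lambda)w_1$. An entry $p(\gamma_1)$ of (\ref{f3}), where always $p(0)=0$, stands for the polynomials
\begin{equation}\label{gamma1}
p(\lambda)\lambda x,\qquad p(u^2/4)\,u,
\end{equation}
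with $x$ of any degree and $u=x_1-x_1^q$.

\begin{lemma}\label{reading}
Let $p(0)=0$. If $p(\fo{v,v})=0$ for all $v\in E_e$, then $J(E)$ satisfies (\ref{gamma1}). The converse holds if $J(E)$ is subdirectly irreducible.
\end{lemma}

\pr
We have $u=(1-\gamma_1^s)\bar x_1$, so either $u=0$ or $u^2/4=\gamma_1$. Hence the values of (\ref{gamma1}) are $p(\gamma_1)\lambda x$ and $p(\gamma_1)u$, which gives the first statement. Suppose that these values vanish for $x_1=v\in E_e$, while $p(\fo{v,v})\ne0$. Then $\fo{v,v}\ne0$. From $\lambda=0$ we get $E=Kv$, and from $u=0$ we get that $\fo{v,v}$ is a square. So $J(E)\cong K\oplus K$ with the trivial grading, which is not subdirectly irreducible.
\epr

\begin{theorem}\label{mainfin}
Let $K$ be a finite field, $\ch K\ne2$. For every symmetric bilinear form on a $K$-space $V$, and for every $G$-grading on $J=J(V)$, a basis of $T_G(J)$ consists of (\ref{f1}), (\ref{f2}) and, for each $g$ with $r=r_g<\infty$, the following polynomials.
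\begin{itemize}
\item[(a)] If $g^2\ne e$: the polynomial $f_r^g$ when $\Rad_g=0$, and $d_r^g$ when $\Rad_g\ne0$.
\item[(b)] If $g^2=e$: the polynomials (\ref{f3}), and also (\ref{f4}) when $\Rad_g=0$.
\end{itemize}
\end{theorem}

\pr
Nondegenerate symmetric forms of finite dimension over $K$ are classified by dimension and discriminant. Each of them embeds in every such form of larger dimension, and those of dimension at least 3 are isotropic. In a nondegenerate space of dimension $r$ and discriminant $\delta$, consider a subspace of dimension $r-2$ and discriminant $\gamma\ne0$. Its orthogonal complement is isotropic if and only if $(-\gamma)^s=\eta$.

\medskip
\textit{Claim} 1. The listed polynomials are graded identities of $J$.

Only (\ref{f4}) needs comment. Let $\Rad_g=0$. Then $\bar w_r=0$. In the other two polynomials, whenever the coefficient of $w_k$ is nonzero, the orthogonal complement of $\bar x_1,\ldots,\bar x_k$ in $V_g$ is anisotropic. It contains $\bar w_k$, so the value of $\nu$ is zero.

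\medskip
\textit{Claim} 2. Every finitely generated subdirectly irreducible graded Jordan algebra $A$ satisfying the listed identities embeds in $J$.

By Proposition~\ref{si} we have $A=J(E)$, where $\dim E<\infty$ and $\dim E^\perp\le1$. Choose graded complements $E=E'\oplus E^\perp$ and $V=V'\oplus V^\perp$. By (a), (\ref{f3}) and Lemma~\ref{reading} we have $\dim E_g'\le r_g$ for all $g$. If $g^2=e$ and equality holds, then the discriminants of $E_g'$ and $V_g'$ agree up to a square. For $g^2\ne e$ the pairing of $E_g'$ with $E_{g^{-1}}'$ is determined by its rank. Hence there is a graded isometric embedding of $E'$ in $V'$, and we identify $E'$ with its image.

If $E^\perp=0$ we are done. Let $E^\perp=Kw$ with $|w|=g$, and put $k=\dim E_g'$, $r=r_g$. We need a nonzero isotropic vector of $V_g$ orthogonal to $E'$, to serve as the image of $w$. It exists if $\Rad_g\ne0$ or $r=\infty$. So assume that $\Rad_g=0$ and $r<\infty$.

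Let $g^2\ne e$. If $k=r$, evaluate $f_r^g$ in $A$ at $x_0=w$ and at dual bases of $E_g'$ and $E_{g^{-1}}'$. The value is $w\ne0$, which is impossible. So $k<r$, and some nonzero vector of $V_g$ is orthogonal to $E'$. It is isotropic because $g^2\ne e$.

Let $g^2=e$. Evaluate in $A$ at $x_0=w$ and at a basis $x_1,\ldots,x_k$ of $E_g'$. Then $\gamma_k\ne0$ and $w_k=\gamma_kw$, and $\nu$ fixes every multiple of $w$. The first two identities in (\ref{f4}) exclude $k=r$ and $k=r-1$. If $k=r-2$, the third gives $(-\gamma_k)^s=\eta$. So the orthogonal complement of $E_g'$ in $V_g$ is an isotropic plane or has dimension at least 3. It contains the required vector, and the claim is proved.

\medskip
By Birkhoff's theorem, every finitely generated graded Jordan algebra satisfying the listed identities is a subdirect product of algebras as in Claim~2. Hence it satisfies all of $T_G(J)$.
\epr

The bases in Theorems~\ref{maininf} and \ref{mainfin} are finite when $G$ is finite. If only the support of the grading is finite, for example when $\dim V<\infty$, then finitely many identities are needed besides the variables whose degrees lie outside the support.

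\section{The Specht property}
We shall use a theorem of Nagpal, Sam and Snowden \cite{nss}. Consider the algebra $\mathrm{Sym}(\mathrm{Sym}^2\mathbb{C}^\infty)$ with the action of $GL_\infty$, or $\mathrm{Sym}(\mathbb{C}^\infty\otimes\mathbb{C}^\infty)$ with that of $GL_\infty\times GL_\infty$. Their theorem states that the tensor product of either algebra with a polynomial representation of finite length has the ascending chain condition on equivariant submodules.

\begin{lemma}\label{acc}
Let $\ch K=0$ and let $G$ be finite. Then $R\oplus M$ has the ascending chain condition on $R$-submodules invariant under $\prod_gGL(KX_g)$.
\end{lemma}

\pr
Write $R=\otimes R_i$, where $i$ runs over the sets $\{g,g^{-1}\}$. Each $R_i$ is one of the two algebras above, taken over $K$. The module $R\oplus M$ is a finite direct sum of modules $\otimes N_i$, where $N_i$ is $R_i$ or $R_i\otimes KX_g$ with $g\in i$. It suffices to treat one such summand.

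By the formulas of Cauchy, Littlewood and Pieri, each $N_i$ is a multiplicity free sum of absolutely irreducible representations defined over $\mathbb{Q}$. Order these by $S\le S'$ if $S'\subseteq R_iS$. This order does not depend on $K$, and by \cite{nss} it is a well quasi-order. The module $\otimes N_i$ is multiplicity free as well, and its invariant submodules correspond to the upper sets of the product order. A finite product of well quasi-orders is again one, so the lemma follows.
\epr

\begin{theorem}\label{specht}
Let $G$ be finite, and let $K$ be either finite of odd characteristic or of characteristic 0. For every $G$-grading on $J=J(V)$, every graded T-ideal of $F$ containing $T_G(J)$ has a finite basis.
\end{theorem}

\pr
Since $T_G(J)$ has a finite basis, it suffices to prove the ascending chain condition for these ideals.

Let $K$ be finite, and suppose that $Q_1\subset Q_2\subset\cdots$ is strictly increasing. By Proposition~\ref{si} there are finite dimensional algebras $J(E_i)$, with $\dim E_i^\perp\le1$, which satisfy $Q_i$ but not $Q_{i+1}$. Pass to a subsequence along which the graded space $E_i^\perp$ and all discriminants modulo squares are constant, and all ranks are nondecreasing. For $i<j$ in this subsequence, $E_i$ embeds in $E_j$. Hence $J(E_i)$ satisfies $Q_j\supseteq Q_{i+1}$, a contradiction.

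Let $\ch K=0$. Identify $\widetilde L$ with its image in $\mathcal{T}$. Let $Q\ne\widetilde L$ be a graded T-ideal, and put $Q_0=Q\cap(R\oplus M)$. By Lemma~\ref{pbw}, Proposition~\ref{generic} and induction on the degree in $t$, every $f\in Q$ has the form $\sum y^\mu\cdot p_\mu$ with proper $p_\mu$. The substitution $y\mapsto y+\xi_y$, $\xi_y\in K$, replaces $t_y$ by $t_y+\xi_y$. For $\mu$ of maximal length the coefficient of $\xi^\mu$ in the result is $p_\mu$, so $p_\mu\in Q$. By induction $Q_0$ generates $Q$ as an ideal.

In view of Lemma~\ref{acc}, it remains to show that $RQ_0\subseteq Q_0$. By linearization it suffices to consider a multilinear $p\in Q_0$. If $p$ contains a variable $z$, then substituting $cz$ for $z$ gives $cp$, for any $c\in R$. Otherwise $p\in P$ by Proposition~\ref{neutral}, and $\deg p>0$. Substituting $(z,z',y)$ for one of its variables $y$ gives $\fo{z,z'}p$. Furthermore $p$ is balanced, so its symmetrization is zero. Hence $p$ is a sum of elements $p'-\sigma p'$, where $p'\in Q_0$ is multilinear and $\sigma$ is a transposition. Lemma~\ref{multiples} now gives $\fo{y,y'}p\in Q_0$.
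\epr

We do not know whether Theorem~\ref{specht} holds over infinite fields of odd characteristic.

\end{document}
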